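# Counting Restricted Homomorphisms Beyond Matroid Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Roth [ESA 17] classified the parameterized complexity of counting homomorphisms subject to disequalities between vertices. The problem is tractable exactly when the graphs obtained by contracting along the disequalities have bounded treewidth. His proof needs a geometric lattice, and he singled out edge-injective homomorphisms as a case that it does not reach.

We prove that the same criterion governs edge-injective homomorphisms, and we make it explicit. For every recursively enumerable class of patterns, counting them is polynomial-time solvable if the weak vertex-cover number is bounded, and #W[1]-hard otherwise. This settles the question left open by Curticapean, Dell and Roth [STACS 17], whose dichotomy required the class to be hereditary. We then ask whether the criterion holds for arbitrary disequalities between edges, and show that it does not.

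## 1 Introduction

Many pattern counting problems admit a dichotomy in terms of the class of allowed patterns. For homomorphisms the criterion is treewidth, by Dalmau and Jonsson [4]. For subgraphs it is the vertex-cover number, by Curticapean and Marx [3]. Curticapean, Dell and Marx [1] explained both results by one principle: a linear combination of homomorphism counts is as hard as its hardest term with a non-zero coefficient. The difficulty in applying this principle is to determine which terms cancel.

Roth [10] resolved this for *graphical restrictions*, which require prescribed pairs of vertices to have distinct images. The coefficients are then sums of Möbius values in the lattice of a graphic matroid, and a theorem of Rota shows that nothing cancels. Dell, Roth and Wellnitz [5] later treated conjunctive queries with disequalities between free variables.

The next case is that of disequalities between edges. A homomorphism is *edge-injective* if distinct edges have distinct images. For example, the edge-injective homomorphisms from a path are the trails of the host graph. As noted in the conclusion of [10], the associated lattice is not geometric, and isomorphic terms occur with opposite signs.

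The best previous result is due to Curticapean, Dell and Roth [2]. They define the *weak vertex-cover number* $\mathsf{wvc}(H)$ as the vertex-cover number of $H$ after deleting all components that are single edges. They give a polynomial-time algorithm when this number is bounded. They prove hardness for hereditary classes of unbounded weak vertex-cover number, and separately for paths and for cycles. The general case was left open and, to our knowledge, has remained so.

### 1.1 Our results

We extend the dichotomy of [10] to edge-injective homomorphisms, with no closure assumption on the class.

**Theorem 1 (Intuitive version).** *Counting edge-injective homomorphisms from a class $C$ is polynomial-time solvable if all graphs obtained from members of $C$ by identifying edges have small treewidth. Otherwise it is #W[1]-hard. The first case holds exactly when $C$ has bounded weak vertex-cover number.*

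Call $F$ a *constituent* of $H$ if $\#\mathsf{Hom}(F,\cdot)$ has a non-zero coefficient when the number of edge-injective homomorphisms from $H$ is expanded into homomorphism counts. The main work is the following unconditional statement.

**Theorem 2.** *For every $t\ge 1$ there is a $w$ such that every graph $H$ with $\mathsf{wvc}(H)\ge w$ has a constituent of treewidth greater than $t$.*

In view of [10] and Theorem 1, one would expect the treewidth criterion to hold for every system of disequalities between edges. This is false.

**Theorem 3 (Intuitive version).** *There is a class of patterns with disequalities between edges, none of them redundant, whose contractions have unbounded treewidth but whose counting problem is fixed-parameter tractable.*

Our hardness results are parameterized reductions and use no exponential-time hypothesis. They are therefore unaffected by the recent refutation of #ETH (see [6]).

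### 1.2 Techniques

We use the framework of [1] and Roth's idea of controlling signs by Rota's theorem. Since our lattice is not geometric, we apply that theorem only to selected intervals.

To find them, we mark a set of vertices and introduce a potential that cannot increase when two edges are identified. If a quotient preserves the potential and one auxiliary count, then the interval below it is geometric, and its rank can be read off from the marked quotient. We mark the vertices whose degree exceeds a threshold. A pigeonhole argument over thresholds then shows that all isomorphic quotients contribute with the same sign.

Finally, we construct quotients of this kind that contain large clique minors. Our gadgets resemble the hard patterns of [2]. Here, however, they lie inside an arbitrary graph, and the rest of that graph cannot be deleted.

## 2 Preliminaries

### 2.1 Matroids

We use the local rank axioms [8]. An integer-valued function $r$ on the subsets of a finite set is the rank function of a matroid if

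- $r(\emptyset)=0$,
- $r(B)\le r(B+x)\le r(B)+1$, and
- $r(B+x)=r(B+y)=r(B)$ implies $r(B+x+y)=r(B)$.

We write $\bot$ for the least element of a finite lattice and $\mu$ for its Möbius function. Thus $\sum_{\rho\le\sigma}\mu(\bot,\rho)$ is $1$ if $\sigma=\bot$ and $0$ otherwise.

**Theorem 4 (Rota [9]).** *In the lattice of flats of a matroid, $\mu(\bot,\rho)$ is non-zero and has sign $(-1)^{r(\rho)}$.*

### 2.2 Graphs and homomorphisms

Graphs are finite and simple. Partitions of $V(H)$ are ordered by refinement, with finer partitions being smaller. The quotient $H/\rho$ arises by identifying the vertices in each block of $\rho$ and merging parallel edges. We call $\rho$ *loop-free* if its blocks are independent sets. Otherwise $H/\rho$ has a loop and admits no homomorphism to a simple graph. We write $\mathsf{High}_D(H)$ for the set of vertices of degree greater than $D$.

A graph of treewidth at most $t$ is $(t+1)$-colourable and has no $K_{t+2}$-minor. We also need the fact that such graphs are uniformly quasi-wide.

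**Theorem 5 (Nešetřil and Ossona de Mendez [7, Chapter 8]).** *For every $t$ there is a $\beta$, and for every $N$ there is then an $M$, with the following property. If $\mathsf{tw}(H)\le t$ and $U\subseteq V(H)$ has at least $M$ elements, then there are a set $X$ of at most $\beta$ vertices and $N$ vertices of $U\setminus X$ at pairwise distance at least $5$ in $H-X$.*

### 2.3 Parameterized counting and linear combinations

For a class $C$, the problem $\#\mathsf{EdgInj}(C)$ takes $H\in C$ and a graph $G$, and asks for the number of edge-injective homomorphisms from $H$ to $G$. The parameter is $|V(H)|$. Hardness refers to parameterized Turing reductions.

**Theorem 6 ([1]).** *Let $\mathcal A$ be a recursively enumerable class of finitely supported rational functions on isomorphism types of graphs. Given $a\in\mathcal A$ and $G$, computing $\sum_F a(F)\,\#\mathsf{Hom}(F,G)$ is fixed-parameter tractable if the graphs in the supports have bounded treewidth. Otherwise it is #W[1]-hard. The parameter is the description length of $a$.*

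**Theorem 7 ([2]).** *If $C$ has bounded weak vertex-cover number, then $\#\mathsf{EdgInj}(C)$ is solvable in polynomial time.*

## 3 Edge restrictions

**Definition 8.** An *edge restriction* $\eta$ computably assigns to each graph $H$ a set $\eta(H)$ of pairs of distinct edges. The set $\mathsf{Hom}_\eta(H,G)$ consists of the homomorphisms that map the two edges of each pair to distinct edges. The problem $\#\mathsf{Hom}_\eta(C)$ asks for its size, given $H\in C$ and $G$.

Taking all pairs gives edge-injective homomorphisms. Taking all pairs of adjacent edges gives locally injective homomorphisms. Whenever all pairs consist of adjacent edges, the restriction is graphical and is covered by [10].

A pair $\{pq,p'q'\}$ is violated when $p$ is identified with $p'$ and $q$ with $q'$, for one of the two ways of naming the ends. We call the finest partition that makes these identifications *elementary*, provided it is loop-free. Let $L_\eta(H)$ be the lattice of all joins of sets of elementary partitions, including the empty join $\bot$. The graphs $H/\rho$ with $\rho\in L_\eta(H)$ loop-free are the *$\eta$-minors* of $H$. They are the analogue of the $\tau$-minors in [10].

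**Lemma 9.** *For all graphs $H$ and $G$,*
$$\#\mathsf{Hom}_\eta(H,G)=\sum_{\rho\in L_\eta(H)}\mu(\bot,\rho)\cdot\#\mathsf{Hom}(H/\rho,G).$$

*Proof.* For $\varphi\in\mathsf{Hom}(H,G)$, let $\rho_\varphi$ be the join of the elementary partitions on whose blocks $\varphi$ is constant. Then $\varphi$ factors through $H/\rho$, for $\rho\in L_\eta(H)$, exactly when $\rho\le\rho_\varphi$. So $\varphi$ contributes $\sum_{\rho\le\rho_\varphi}\mu(\bot,\rho)$ to the right-hand side. This is $1$ if $\varphi$ violates no pair and $0$ otherwise. ∎

Collecting isomorphic terms, the coefficient of a graph $F$ is
$$c_H(F)=\sum_{\sigma\in L_\eta(H),\ H/\sigma\cong F}\mu(\bot,\sigma).\tag{1}$$
The graph $F$ is a *constituent* of $H$ if $c_H(F)\neq0$. Note that $c_H(H)=1$.

### 3.1 Geometric intervals

Let $F$ be a graph and let $A\subseteq V(F)$.

- An edge is *inner* if it has no end in $A$.
- A vertex outside $A$ is *attached* if it has a neighbour in $A$, and *free* otherwise.
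- An attached vertex is *stranded* if it lies on no inner edge.

Let $e,f,h,s$ be the numbers of inner edges, free vertices, attached vertices and stranded vertices, respectively. Define
$$\Phi(F,A)=2e-f,\qquad R(F,A)=e+h.$$

**Lemma 10.** *Let $pq$ and $p'q'$ be distinct edges of $F$, and obtain $F'$ by identifying $p$ with $p'$ and $q$ with $q'$. Assume that $F'$ has no loop and that no two distinct vertices of $A$ are identified. Let $A'$ be the image of $A$, and let $e',f',h',s',\Phi',R'$ be the values for $(F',A')$. Then:*

1. *$\Phi'\le\Phi$.*
2. *If $\Phi'=\Phi$, then $s'\le s$.*
3. *If $\Phi'=\Phi$ and $s'=s$, then $R'=R-1$.*

*Proof.* Since $F'$ has no loop, the blocks $\{p,p'\}$ and $\{q,q'\}$ are disjoint. All other blocks are singletons. Let $W$ be the set of vertices outside $A$ that are identified with a vertex of $A$.

*Case 1: $W=\emptyset$.* The inner edges of $F'$ are the images of the inner edges of $F$. A block is free exactly when all its vertices are free. Every stranded block contains a stranded vertex, so $s'\le s$.

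Suppose that both $pq$ and $p'q'$ are inner. Then $e'\le e-1$, and each of the two blocks lowers $f$ by at most one. Hence $\Phi'\le\Phi$. Equality forces $e'=e-1$, and it forces each block to consist of two vertices, at least one of them free. Then $h'=h$, so $R'=R-1$.

Otherwise we may assume $p\in A$. Then $p'=p$, and $q,q'$ are distinct attached vertices. Thus $f'=f$, $h'=h-1$ and $e'\le e$. Again $\Phi'\le\Phi$. Equality means $e'=e$, so $R'=R-1$.

*Case 2: $W\neq\emptyset$.* By symmetry assume $p\in A$ and $p'\in W$. Let $E_0$ be the set of inner edges with an end in $W$, and let $d=|E_0|$. The images of these edges are not inner, so $e'\le e-d$.

Let $x$ be a free vertex on no edge of $E_0$. It is neither $p$ nor $q$, because $p\in A$ and $q$ is adjacent to $p$. It is neither $p'$ nor $q'$, because otherwise $p'q'$ would be inner and would belong to $E_0$. So $x$ forms a singleton block and has no neighbour in $A\cup W$. It therefore stays free. Consequently $f'\ge f-2d$, which gives $\Phi'\le\Phi$.

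Suppose that $\Phi'=\Phi$. Then $e'=e-d$, and $E_0$ is a matching all of whose ends are free.

If $d=0$, all vertices of $W$ are stranded, and every stranded block contains a stranded vertex outside $W$. Hence $s'<s$, and there is nothing more to prove.

If $d\ge1$, then $W$ contains a free vertex, which must be $p'$ or $q'$. In either case $p'q'$ is inner and lies in $E_0$, so both $p'$ and $q'$ are free. In particular $q'\notin A$, so $q\notin W$ and $W\subseteq\{p',q'\}$. As $E_0$ is a matching, $E_0=\{p'q'\}$ and $e'=e-1$.

No attached vertex lies in $W$, and no two attached vertices are identified. Only $p'$ and $q'$ can have a neighbour in $W$. Moreover, $q'$ shares its block with $q$, which is attached or lies in $A$. So the attached blocks correspond bijectively to the attached vertices, which gives $h'=h$ and $R'=R-1$. Finally, inner edges at attached vertices remain inner, so $s'\le s$. ∎

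For $A\subseteq V(H)$, write $A/\rho$ for the set of blocks of $\rho$ that meet $A$.

**Definition 11.** A loop-free $\rho\in L_\eta(H)$ is *$A$-neutral* if no block contains two vertices of $A$, and both $\Phi$ and $s$ take the same values on $(H,A)$ and on $(H/\rho,A/\rho)$.

**Lemma 12.** *If $\rho$ is $A$-neutral, then $\mu(\bot,\rho)$ is non-zero and has sign $(-1)^{R(H,A)-R(H/\rho,A/\rho)}$.*

*Proof.* Let $\mathcal E$ be the set of elementary partitions below $\rho$. List them in any order and take successive joins. This gives a chain from $\bot$ to $\rho$.

Consider a proper step $\pi<\pi\vee\varepsilon$ of the chain. The two edges that define $\varepsilon$ have distinct images in $H/\pi$. Otherwise either $\varepsilon\le\pi$, or $\pi\vee\varepsilon$ would not be loop-free. So Lemma 10 applies to every proper step.

The potential $\Phi$ never increases along the chain and has the same value at both ends, so it is constant. By part 2 of Lemma 10, the same argument shows that $s$ is constant. By part 3, each proper step lowers $R$ by exactly one.

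For $B\subseteq\mathcal E$, let $\pi_B$ be the join of $B$ and put
$$r(B)=R(H,A)-R(H/\pi_B,A/\pi_B).$$
The order of $\mathcal E$ was arbitrary. Hence $r(B+\varepsilon)=r(B)$ if $\varepsilon\le\pi_B$, and $r(B+\varepsilon)=r(B)+1$ otherwise. Thus $r$ satisfies the local rank axioms. The flats of the resulting matroid are the sets $\{\varepsilon\in\mathcal E:\varepsilon\le\pi\}$ for $\pi$ in the interval $[\bot,\rho]$ of $L_\eta(H)$. This interval is therefore a lattice of flats, and Theorem 4 applies. ∎

### 3.2 Isomorphic quotients

Lemma 12 determines one summand of (1). To compare the summands, we need a marked set that is preserved by isomorphisms. Put $K(\ell)=(\ell+1)^{24\ell}$.

**Lemma 13.** *Let $\ell,D_0\ge1$, and let $\rho\in L_\eta(H)$ be loop-free. Suppose that $H/\rho$ has at most $\ell$ fewer vertices and at most $\ell$ fewer edges than $H$. If $\rho$ is $\mathsf{High}_D(H)$-neutral for all $D\in[D_0,K(\ell)D_0]$, then $H/\rho$ is a constituent of $H$.*

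*Proof.* Let $\sigma\in L_\eta(H)$ satisfy $H/\sigma\cong H/\rho$. We show that $\mu(\bot,\sigma)$ and $\mu(\bot,\rho)$ are non-zero and have the same sign. By (1), this suffices.

Say that a partition *touches* a vertex if the vertex lies in a non-singleton block, or on an edge that has the same image as another edge. Each of $\rho$ and $\sigma$ touches at most $2\ell+4\ell=6\ell$ vertices. An untouched vertex keeps its degree in the quotient.

All blocks have size at most $\lambda:=\ell+1$. Hence, if $m$ is the largest degree of a vertex in a block, the degree of the block lies between $m/\lambda$ and $\lambda m$.

For $D=\lambda^{2i}D_0$ with $0\le i\le12\ell$, the intervals $(D/\lambda,\lambda D]$ are pairwise disjoint. Choose one that contains the degree of no vertex touched by $\rho$ or $\sigma$, and put $A=\mathsf{High}_D(H)$. In either quotient, a block then has degree greater than $D$ exactly when it meets $A$. That is,
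$$A/\rho=\mathsf{High}_D(H/\rho),\qquad A/\sigma=\mathsf{High}_D(H/\sigma).$$

Every isomorphism from $H/\rho$ to $H/\sigma$ therefore maps $A/\rho$ onto $A/\sigma$. In particular $|A/\sigma|=|A/\rho|=|A|$, so no block of $\sigma$ contains two vertices of $A$. The two marked quotients also have the same values of $\Phi$, $s$ and $R$. Hence $\sigma$ is $A$-neutral, and Lemma 12 gives the same sign for $\rho$ and $\sigma$. ∎

## 4 Edge-injective homomorphisms

In this section $\eta(H)$ consists of all pairs of distinct edges. Fix $t\ge1$ and put $n=t+2$. We construct constituents with a $K_n$-minor, using two observations.

**(O1)** Suppose that the non-singleton blocks of $\rho$ are covered by disjoint vertex sets, called *pieces*, with no edges between different pieces. Suppose also that each block contains at most one vertex of each piece. Then $\rho$ is loop-free. Moreover, if two distinct edges have the same image, then one of the following holds:

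- (a) they join two vertices of one block to a common neighbour;
- (b) they lie in two different pieces, and all four ends are in non-singleton blocks.

To see this, write the edges as $xy$ and $x'y'$, where $x\ne x'$ share a block and $y,y'$ share a block. Then (a) is the case $y=y'$, and (b) is the case $y\ne y'$.

**(O2)** Suppose that $\rho\in L_\eta(H)$ is loop-free, and that every vertex in a non-singleton block lies on an inner edge of $(H,A)$. Then the vertices of $A$ remain singletons, $s$ is unchanged, and a block is free exactly when all its vertices are. So $\rho$ is $A$-neutral if it lowers $f$ by twice as much as it lowers $e$.

### 4.1 Many vertices of large degree

**Lemma 14.** *There are $M$ and $\Delta$, depending only on $t$, such that every graph $H$ with $\mathsf{tw}(H)\le t$ and $|\mathsf{High}_\Delta(H)|\ge M$ has a constituent with a $K_n$-minor.*

*Proof.* Take $\beta$ from Theorem 5 and set
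$$\ell=n^2(\beta+1),\qquad N'=n+2^{\beta+1}K(\ell)+1,\qquad N=2^\beta N'.$$
Let $M$ be the number that Theorem 5 gives for $N$, and put
$$\Delta=\max\{2(M+\beta),\,2^{\beta+1}(t+1)n\}.$$

Let $U$ consist of $M$ vertices of largest degree. Theorem 5 gives a set $X$ with $|X|\le\beta$ and $N$ vertices of $U\setminus X$ at pairwise distance at least $5$ in $H-X$.

Each such vertex $u$ has at least $\deg(u)/2$ neighbours outside $U\cup X$. Among these there is a set $W(u)$ of at least $\deg(u)/2^{\beta+1}$ vertices that all have the same neighbourhood in $X$. By pigeonhole, this neighbourhood is the same set $P\subseteq X$ for $N'$ of the vertices $u$. Call these $u_1,\dots,u_{N'}$, in order of non-decreasing degree.

The sets $\{u_i\}\cup W(u_i)$ are at pairwise distance at least $3$ in $H-X$. Since $H$ is $(t+1)$-colourable and $|W(u_i)|\ge(t+1)n$, we can choose, for each $i\in[n]$, distinct and pairwise non-adjacent vertices $v_{ij}\in W(u_i)$ for $j\in[n]\setminus\{i\}$. The $n$ resulting stars are our pieces. Vertices of different pieces have common neighbours only in $X$.

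*Case 1: $P=\emptyset$.* For all $i<j$, identify the edges $u_iv_{ij}$ and $v_{ji}u_j$, matching $u_i$ with $v_{ji}$. Let $\rho$ be the join of these partitions. Its non-singleton blocks are $\{u_i\}\cup\{v_{ji}:j\ne i\}$, and they form a $K_n$ in $H/\rho$.

No $v_{ij}$ has a neighbour in $X$, so (O1)(a) does not occur. The pieces are induced stars, so (O1)(b) gives only the prescribed identifications. Thus $\rho$ removes $\binom n2$ edges and $n(n-1)$ vertices. By (O2) it is $\emptyset$-neutral. Apply Lemma 13 with $D_0$ equal to the maximum degree of $H$.

*Case 2: $P\neq\emptyset$.* Fix $b\in P$ and identify $bv_{ij}$ with $bv_{ji}$ for all $i<j$. The non-singleton blocks of the join $\rho$ are the pairs $\{v_{ij},v_{ji}\}$, so $H/\rho$ contains a subdivision of $K_n$. Here (O1)(b) does not occur, and in (O1)(a) the common neighbour lies in $P$. Thus $\rho$ removes $\binom n2$ vertices and $|P|\binom n2$ edges. Both numbers are at most $\ell$.

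Put $D_0=\deg(u_n)$. The vertices $u_1,\dots,u_n$ have degree at most $D_0$. So do the $v_{ij}$, since they lie outside $U$. On the other hand, each vertex of $P$ is adjacent to all vertices of the disjoint sets $W(u_i)$ with $i>n$. Its degree is therefore at least
$$(N'-n)D_0/2^{\beta+1}>K(\ell)D_0.$$

For $D\in[D_0,K(\ell)D_0]$, the set $A=\mathsf{High}_D(H)$ thus contains $P$ and avoids the pieces. Each $v_{ij}$ is attached and lies on the inner edge $u_iv_{ij}$. No inner edges are identified. So $e$ and $f$ are unchanged, and $\rho$ is $A$-neutral by (O2). Lemma 13 applies. ∎

### 4.2 Few vertices of large degree

**Lemma 15.** *For all $M,\Delta\ge1$ there is a $w$ such that every graph $H$ with $|\mathsf{High}_\Delta(H)|<M$ and $\mathsf{wvc}(H)\ge w$ has a constituent with a $K_n$-minor.*

*Proof.* Put $X=\mathsf{High}_\Delta(H)$ and $\ell=3n^2\Delta$, and fix an integer $N>K(\ell)\Delta$. A *gadget* is a path $p,u,v$ in $H$ with $u,v\notin X$, of one of three types:

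1. $p\notin X$, and none of $p,u,v$ has a neighbour in $X$;
2. $p\in X$, and $v$ has no neighbour in $X$;
3. $p\in X$, and $v$ has a neighbour in $X$.

Its *piece* is $\{p,u,v\}\setminus X$.

Let $xy$ be an edge of $H-X$ that is not a component of $H$. We find a gadget whose piece is within distance one of $xy$ in $H-X$. If $x$ or $y$ has a neighbour in $X$, that neighbour and $xy$ form a gadget. Otherwise we may assume that $x$ has a neighbour $x'\notin X\cup\{y\}$. If $x'$ has a neighbour $p\in X$, take $p,x',x$. If not, take $x',x,y$.

The graph $H$ has a matching of at least $w/2$ edges that are not components, and fewer than $M$ of them meet $X$. Since $H-X$ has maximum degree at most $\Delta$, a fraction of the remaining edges that depends only on $\Delta$ is at pairwise distance at least $5$ in $H-X$. So for large enough $w$, pigeonhole yields $N$ gadgets such that:

- their pieces are at pairwise distance at least $3$ in $H-X$;
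- they have the same type, and in types 2 and 3 the same vertex $p$;
- they agree on the sets $N(u)\cap X$ and $N(v)\cap X$.

A vertex of $X$ that is adjacent to one of these pieces is adjacent to all of them, so its degree is at least $N$.

Select $n(n-1)$ of the gadgets and write them as $p_{ij},u_{ij},v_{ij}$, for distinct $i,j\in[n]$. Let $\rho$ be the join of the following identifications.

- For each $i$, identify all edges $p_{ij}u_{ij}$ with one another, matching the vertices $p_{ij}$.
- In types 1 and 2, identify $u_{ij}v_{ij}$ with $v_{ji}u_{ji}$ for $i<j$, matching $u_{ij}$ with $v_{ji}$.
- In type 3, fix a common neighbour $b\in X$ of all $v_{ij}$, and identify $bv_{ij}$ with $bv_{ji}$ for $i<j$.

In types 1 and 2 this creates the blocks $U_i=\{u_{ij},v_{ji}:j\neq i\}$, which form a $K_n$. Type 1 has in addition the blocks $P_i=\{p_{ij}:j\ne i\}$. In type 3 the non-singleton blocks are $\{u_{ij}:j\neq i\}$ and $\{v_{ij},v_{ji}\}$, which form a subdivided $K_n$.

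In every type the hypotheses of (O1) hold. At most $3n^2$ vertices lie in non-singleton blocks, each of degree at most $\Delta$. So $\rho$ removes at most $\ell$ vertices and at most $\ell$ edges.

Let $D\in[\Delta,K(\ell)\Delta]$ and $A=\mathsf{High}_D(H)$. Then $A\subseteq X$, and $A$ contains every vertex of $X$ that is adjacent to a piece. Hence a vertex of a piece is free exactly when it has no neighbour in $X$. Every vertex of a piece lies on an inner edge.

In (O1)(a) the common neighbour lies in $A$, so the two edges are not inner. In (O1)(b) two pieces meet the same two blocks. This happens in only two ways:

- the gadgets $(i,j)$ and $(i,j')$ meet $P_i$ and $U_i$, in type 1;
- the gadgets $(i,j)$ and $(j,i)$ meet $U_i$ and $U_j$, in types 1 and 2.

So the only inner edges that are identified are the prescribed ones. Counting gives:

| type | decrease of $e$ | decrease of $f$ |
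|---|---|---|
| 1 | $n(n-2)+\binom n2$ | $2n(n-2)+n(n-1)$ |
| 2 | $\binom n2$ | $n(n-1)$ |
| 3 | $0$ | $0$ |

By (O2), $\rho$ is $A$-neutral in all three types. Apply Lemma 13 with $D_0=\Delta$. ∎

### 4.3 The dichotomy

*Proof of Theorem 2.* Take $M$ and $\Delta$ from Lemma 14, and then $w$ from Lemma 15. Let $\mathsf{wvc}(H)\ge w$. If $\mathsf{tw}(H)>t$, then $H$ itself is the required constituent. Otherwise one of the two lemmas applies and gives a constituent with a $K_{t+2}$-minor. ∎

**Theorem 16 (Theorem 1, restated).** *Let $C$ be a recursively enumerable class of graphs, and let $\eta$ consist of all pairs of distinct edges. The following are equivalent:*

1. *$C$ has bounded weak vertex-cover number.*
2. *The $\eta$-minors of the graphs in $C$ have bounded treewidth.*
3. *The constituents of the graphs in $C$ have bounded treewidth.*

*If these conditions hold, $\#\mathsf{EdgInj}(C)$ is solvable in polynomial time. Otherwise it is #W[1]-hard.*

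*Proof.* Every constituent is an $\eta$-minor, so condition 2 implies condition 3. By Theorem 2, condition 3 implies condition 1.

To derive condition 2 from condition 1, let $Z$ be a set of $\mathsf{wvc}(H)$ vertices that covers all edges of $H$ that are not components. Let $H/\rho$ be an $\eta$-minor, and consider an edge of $H/\rho$ with no end in $Z/\rho$. All its preimages avoid $Z$, so they are components of $H$. An elementary partition below $\rho$ identifies only edges with equal images. Hence the ends of these preimages are identified with no other vertices, and the edge is a component of $H/\rho$. Deleting $Z/\rho$ therefore leaves a graph of maximum degree at most one, so $\mathsf{tw}(H/\rho)\le\mathsf{wvc}(H)+1$.

The algorithm is Theorem 7. If the conditions fail, then $\mathcal A=\{c_H:H\in C\}$ is recursively enumerable and its supports have unbounded treewidth. By Theorem 6, evaluating the linear combinations in $\mathcal A$ is #W[1]-hard. Given $a\in\mathcal A$ and $G$, enumerate $C$ until a graph $H$ with $c_H=a$ is found. This takes time depending only on $a$. By Lemma 9, one query $(H,G)$ to $\#\mathsf{EdgInj}(C)$ then gives the required value. ∎

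For connected graphs with at least three vertices, the weak vertex-cover number is the ordinary one. This gives the following special case.

**Corollary 17.** *For a recursively enumerable class $C$ of connected graphs, $\#\mathsf{EdgInj}(C)$ is polynomial-time solvable if $C$ has bounded vertex-cover number, and #W[1]-hard otherwise. In particular, it is #W[1]-hard for every such class that is infinite and has bounded degree.*

## 5 Arbitrary edge restrictions

The treewidth of the $\eta$-minors determines the complexity when $\eta$ contains only adjacent pairs [10], and when it contains all pairs. It does not do so in general. The reason is that a disequality between edges can act as a conditional disequality between vertices, and two conditions can exclude each other.

**Theorem 18 (Theorem 3, restated).** *There are an edge restriction $\eta$ and a decidable class $C=\{H_n:n\ge 2\}$ such that:*

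1. *no elementary partition of $H_n$ refines another;*
2. *some $\eta$-minor of $H_n$ contains $K_n$;*
3. *$\#\mathsf{Hom}_\eta(C)$ is fixed-parameter tractable.*

*Proof.* The graph $H_n$ has vertices $o,a_1,a_2,z$, vertices $x_1,\dots,x_n$, and vertices $c_{ij}$ for distinct $i,j\in[n]$. Its edges are $oa_1$, $oa_2$, all $zx_i$, and, for $i<j$, the three edges
$$c_{ij}c_{ji},\qquad a_1c_{ij},\qquad a_2c_{ji}.$$
Let $\eta(H_n)$ consist of the pair $\{oa_1,oa_2\}$ and, for $i<j$, the pairs $\{a_1c_{ij},zx_i\}$ and $\{a_2c_{ji},zx_j\}$.

The first pair has a single elementary partition $\varepsilon_0$, which identifies $a_1$ with $a_2$. Every other pair has the form $\{a_kc,zx\}$ and has two elementary partitions. The *straight* one, of type $k$, has the blocks $\{a_k,z\}$ and $\{c,x\}$. The *reversed* one has the blocks $\{a_k,x\}$ and $\{c,z\}$. None of these partitions refines another, which proves the first claim.

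The join of all straight partitions has the non-singleton blocks $\{a_1,a_2,z\}$ and $\{x_i\}\cup\{c_{ij}:j\ne i\}$ for $i\in[n]$. It is loop-free, and the edges $c_{ij}c_{ji}$ form a $K_n$ in the quotient. This proves the second claim.

For the third claim, inclusion–exclusion gives
$$\#\mathsf{Hom}_\eta(H_n,G)=\sum_B(-1)^{|B|}\,\#\mathsf{Hom}(H_n/\pi_B,G),$$
where $B$ ranges over the sets of elementary partitions and $\pi_B$ is the join of $B$. If $B$ contains straight partitions of both types, they already identify $a_1$ with $a_2$. Adding or removing $\varepsilon_0$ then changes the sign but not the join. So all these terms cancel.

Consider any other $B$ with $\pi_B$ loop-free, and suppose that it contains no straight partition of type 2. The case of type 1 is symmetric. Delete from $H_n/\pi_B$ the at most four blocks that contain $o,a_1,a_2,z$. All remaining edges are images of edges $c_{ij}c_{ji}$. For $i<j$, the vertex $c_{ji}$ has either been deleted or is a singleton block with at most one remaining neighbour. The remaining graph is therefore a forest, and $\mathsf{tw}(H_n/\pi_B)\le5$. Theorem 6 now gives fixed-parameter tractability. ∎

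## 6 Conclusion and further work

The treewidth criterion for graphically restricted homomorphisms also classifies edge-injective homomorphisms, for all recursively enumerable pattern classes. The proof does not need the whole lattice to be geometric. It needs only one quotient of large treewidth such that the intervals below all of its isomorphic copies are geometric, with ranks of the same parity.

Three questions remain open.

- Our bound on $w$ in Theorem 2 grows rapidly with $t$. Is the largest treewidth of a constituent always $\Theta(\mathsf{wvc}(H))$?
- Does the treewidth criterion hold when edge-injectivity is combined with an arbitrary graphical restriction? Our proof does not cover this, because identifying two free vertices can increase $\Phi$.
- Is there an explicit criterion for all edge restrictions? By Theorem 18, it would have to account for constraints that cannot be active simultaneously.

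## References

[1] R. Curticapean, H. Dell and D. Marx. Homomorphisms are a good basis for counting small subgraphs. STOC 2017. arXiv:1705.01595.

[2] R. Curticapean, H. Dell and M. Roth. Counting edge-injective homomorphisms and matchings on restricted graph classes. STACS 2017. arXiv:1702.05447.

[3] R. Curticapean and D. Marx. Complexity of counting subgraphs: Only the boundedness of the vertex-cover number counts. FOCS 2014.

[4] V. Dalmau and P. Jonsson. The complexity of counting homomorphisms seen from the other side. *Theoretical Computer Science* 329 (2004), 315–323.

[5] H. Dell, M. Roth and P. Wellnitz. Counting answers to existential questions. ICALP 2019. arXiv:1902.04960.

[6] S. Gaspers. A refutation of #ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

[7] J. Nešetřil and P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms.* Springer, 2012.

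[8] J. G. Oxley. *Matroid Theory.* Oxford University Press, 1992.

[9] G.-C. Rota. On the foundations of combinatorial theory I. Theory of Möbius functions. *Z. Wahrscheinlichkeitstheorie* 2 (1964), 340–368.

[10] M. Roth. Counting restricted homomorphisms via Möbius inversion over matroid lattices. ESA 2017. arXiv:1706.08414. Journal version: Parameterized counting of partially injective homomorphisms, *Algorithmica*, 2021.
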